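\documentclass[envcountsame,orivec]{llncs}
\usepackage{proof}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\LGN}{LG^\omega}
\newcommand{\NSeq}[3]{#1 ; #2 \vdash #3}
\newcommand{\cf}{\vdash_{\rm cf}}
\newcommand{\forces}{\Vdash}
\newcommand{\sforces}{\Vdash_{\rm s}}
\newcommand{\yields}[1]{\rightsquigarrow_{#1}}
\newcommand{\defeq}{\stackrel{{\scriptstyle\triangle}}{=}}
\newcommand{\oimp}{\supset}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\lvl}{\mathit{lvl}}
\newcommand{\nat}{\mathit{nat}}
\newcommand{\Iscr}{{\cal I}}
\newcommand{\Lr}[1]{{#1}{\cal L}}
\newcommand{\Rr}[1]{{#1}{\cal R}}
\newcommand{\eqL}{\Lr{\rm eq}}
\newcommand{\eqR}{\Rr{\rm eq}}
\newcommand{\defL}{\Lr{\mathit{def}}}
\newcommand{\defR}{\Rr{\mathit{def}}}
\newcommand{\pcase}[1]{\par\vskip6pt\noindent #1:}

\begin{document}

\title{Cut Elimination by Forcing for a Logic with\\ Generic Judgments and Induction}
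\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof that cut is admissible in Tiu's logic $\LGN$, an
intuitionistic sequent calculus with the generic quantifier $\nabla$, equality
by unification, stratified definitions and induction on natural numbers. The
original proof transforms derivations, reduces cuts, and establishes
termination by a reducibility argument. Ours does none of these. We define a
forcing relation by recursion on formulas, show that it is sound for all the
rules, including cut, and show that forced formulas have cut-free proofs. No
preliminary lemma about derivations is needed, not even weakening or
substitution. Apart from elementary facts about typed $\lambda$-terms, the only
result we assume is the Knaster--Tarski theorem.
\end{abstract}

\section{Introduction}

The purpose of this work is to simplify the meta theory of a logic for
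reasoning about syntax with binders. McDowell and Miller~\cite{mcdowell00}
proved cut elimination for an intuitionistic logic with recursive definitions
and natural number induction. Miller and Tiu~\cite{miller05} introduced the
quantifier $\nabla$, which represents the eigenvariables of an object logic.
Tiu's logic $\LGN$~\cite{tiu07} combines these features. It instantiates
$\nabla$ with special constants, or {\em names}, which can be permuted in each
formula of a sequent independently. This treatment of $\nabla$ was later adopted
in the logic ${\cal G}$ of the Abella prover~\cite{gacek11}.

The main theorem of \cite{tiu08} states that cut is admissible in $\LGN$. Its
proof has four stages. The first defines four height-preserving transformations
of derivations: weakening, substitution, permutation, and replacement of a
variable by names. The second defines a reduction relation on multicuts, by
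cases on the last rules of their premises. The third defines normalizable and
reducible derivations and shows that both classes are closed under the
transformations. The fourth shows, by a nested induction, that all derivations
are reducible.

In this paper we prove the same theorem, for the same rules, by means of a
relation $w \forces A$ between a context $w$ and a formula $A$. An induction on
formulas shows that the hypotheses of $w$ are forced and that forced formulas
have cut-free proofs. An induction on derivations shows that every provable
sequent preserves forcing; here cut is just composition. In each induction the
rules are considered one at a time. The transformations of derivations disappear
because we move only forcing, and never a derivation, from one context to
another. Stratification is used once, to obtain a fixed point, and the induction
rule is justified by iterating its step premise finitely often. Since the
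argument uses no reduction relation, it says nothing about the termination of
the particular reductions of \cite{tiu08}.

\paragraph{Relation to earlier work}
The proofs we know for $\LGN$ and its close relatives
\cite{mcdowell00,tiu08,gacek09,tiu12} all use cut reductions and reducibility, as
does Guermond's recent consistency proof for a logic with $\nabla$ and weakly
stratified definitions~\cite{guermond26}. Baelde and Nadathur~\cite{baelde12} use
reducibility candidates for a natural deduction system with fixed points and
equality by unification, but without $\nabla$.

The method we use instead is well established for other logics. It goes back to
the semantic proofs of Maehara~\cite{maehara91} and Okada~\cite{okada02} and to
normalization by evaluation~\cite{berger91}; Herbelin and Lee~\cite{herbelin09}
give a version with Kripke models. Our closest source is Ilik's
continuation-passing model of minimal predicate logic~\cite{ilik13}. From it we
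take the two forcing relations, their clauses for the usual connectives, their
monadic laws, and the pattern of Lemma~\ref{lm:bounds}. Interpreting a recursive
definition by a fixed point in a lattice of candidates follows Dowek and
Werner~\cite{dowek03}. Substitutions that avoid the names of a sequent come from
Gacek, Miller and Nadathur~\cite{gacek11}, and the use of equivariance to choose
fresh names comes from nominal logic~\cite{pitts03}. Semantic cut elimination is
also known for classical inductive definitions~\cite{brotherston11} and for
propositional linear logic with fixed points~\cite{suzuki26}, and models for
other versions of $\nabla$ are given in \cite{schopp07,goubault19}.

What we add is the treatment of equality and names that makes the method apply
to $\LGN$. Contexts are related by name-free substitutions as well as by
inclusion, so that the left rule for equality can be handled like the left rule
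for disjunction. Sequents, on the other hand, are evaluated under substitutions
that may contain names. This removes the need for the name substitution and
support extension lemmas of \cite{tiu08}.

\paragraph{Outline of the paper}
Section~\ref{sec:logic} recalls $\LGN$. Section~\ref{sec:forcing} defines forcing
relative to an interpretation of the predicates and relates it to cut-free
provability. Section~\ref{sec:fix} chooses the interpretation.
Section~\ref{sec:cut} proves soundness and deduces the theorem.

\section{The logic $\LGN$}
\label{sec:logic}

Terms are simply typed $\lambda$-terms, identified up to
$\alpha\beta\eta$-conversion. Certain base types are {\em nominal}, and each of
these has infinitely many nominal constants, which we call {\em names}. The set of
names in the normal form of $t$ is $\supp(t)$. A {\em permutation} $\pi$ is a
type-preserving bijection on names that moves only finitely many of them. Its
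action $\pi.t$ leaves variables and all other constants fixed. For a list $\vec c$
of distinct names, $\lambda \vec c.t$ abstracts these names as if they were
variables.

Formulas are built from $\top$, $\bot$, equations $r = t$ and atoms $p\,\vec t$
using $\land$, $\lor$, $\oimp$, $\forall$, $\exists$ and $\nabla$, where $\nabla$
binds variables of nominal type. The type $o$ of formulas does not occur in the
types of variables, or of the arguments of atoms and equations. Hence
substitution preserves the {\em size} of a formula, that is, its number of binary
connectives and quantifiers. There is a base type $nt$ with constants $z : nt$
and $s : nt \to nt$, and a predicate $\nat : nt \to o$.

A {\em signature} $\Sigma$ is a finite set of typed variables. A $\Sigma$-term or
$\Sigma$-formula has its free variables in $\Sigma$ and may contain any names. A
{\em substitution} $\sigma$ on $\Sigma$ maps each variable of $\Sigma$ to a term
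of the same type, and $\supp(\sigma)$ is the set of names in these terms. We say
that $\sigma$ {\em avoids} a set of names if $\supp(\sigma)$ is disjoint from it,
and that $\sigma$ is {\em name-free} if $\supp(\sigma)$ is empty. {\em The letters
$\theta$ and $\rho$ always denote name-free substitutions.} We write
$\Sigma\theta$ for the set of variables free in the terms $x\theta$ with
$x \in \Sigma$. Substitutions compose from left to right, and $\pi.\sigma$ maps
$x$ to $\pi.(x\sigma)$. We use the following facts without comment:
$$
\supp(t\sigma) \subseteq \supp(t) \cup \supp(\sigma), \qquad
\pi.(t\sigma) = (\pi.t)(\pi.\sigma), \qquad
\pi.(t\theta) = (\pi.t)\theta .
$$

\begin{definition}
\label{def:strat}
Each predicate $p$ other than $\nat$ has at most one {\em clause}
$p\,\vec x \defeq B$. Its body $B$ contains no names, and no free variables other
than the distinct variables $\vec x$. Each predicate is given a natural number
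$\lvl(p)$, which is also the level of its atoms. Equations, $\top$ and $\bot$
have level $0$, quantifiers do not change the level, and
$$
\lvl(B \land D) = \lvl(B \lor D) = \max(\lvl(B),\lvl(D)), \qquad
\lvl(B \oimp D) = \max(\lvl(B)+1,\lvl(D)).
$$
Every clause $p\,\vec x \defeq B$ must be {\em stratified}:
$\lvl(B) \leq \lvl(p)$.
\end{definition}

\begin{figure}[t]
{\small
$$
\infer[id_\pi]{\NSeq{\Sigma}{\Gamma,B}{B'}}{\pi.B = \pi'.B'}
\qquad
\infer[\Lr{c}]{\NSeq{\Sigma}{\Gamma,B}{C}}{\NSeq{\Sigma}{\Gamma,B,B}{C}}
\qquad
\infer[\Lr{\bot}]{\NSeq{\Sigma}{\Gamma,\bot}{C}}{}
\qquad
\infer[\Rr{\top}]{\NSeq{\Sigma}{\Gamma}{\top}}{}
$$
$$
\infer[mc]{\NSeq{\Sigma}{\Delta_1,\ldots,\Delta_n,\Gamma}{C}}
{\NSeq{\Sigma}{\Delta_1}{B_1} & \cdots & \NSeq{\Sigma}{\Delta_n}{B_n}
 & \NSeq{\Sigma}{B_1,\ldots,B_n,\Gamma}{C}}
$$
$$
\infer[\Lr{\land}]{\NSeq{\Sigma}{\Gamma,B_1 \land B_2}{C}}{\NSeq{\Sigma}{\Gamma,B_i}{C}}
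\qquad
\infer[\Rr{\land}]{\NSeq{\Sigma}{\Gamma}{B_1 \land B_2}}
{\NSeq{\Sigma}{\Gamma}{B_1} & \NSeq{\Sigma}{\Gamma}{B_2}}
$$
$$
\infer[\Lr{\lor}]{\NSeq{\Sigma}{\Gamma,B_1 \lor B_2}{C}}
{\NSeq{\Sigma}{\Gamma,B_1}{C} & \NSeq{\Sigma}{\Gamma,B_2}{C}}
\qquad
\infer[\Rr{\lor}]{\NSeq{\Sigma}{\Gamma}{B_1 \lor B_2}}{\NSeq{\Sigma}{\Gamma}{B_i}}
$$
$$
\infer[\Lr{\oimp}]{\NSeq{\Sigma}{\Gamma,B \oimp D}{C}}
{\NSeq{\Sigma}{\Gamma}{B} & \NSeq{\Sigma}{\Gamma,D}{C}}
\qquad
\infer[\Rr{\oimp}]{\NSeq{\Sigma}{\Gamma}{B \oimp D}}{\NSeq{\Sigma}{\Gamma,B}{D}}
$$
$$
\infer[\Lr{\forall}]{\NSeq{\Sigma}{\Gamma,\forall x.B}{C}}{\NSeq{\Sigma}{\Gamma,B[t/x]}{C}}
\qquad
\infer[\Rr{\forall}]{\NSeq{\Sigma}{\Gamma}{\forall x.B}}{\NSeq{\Sigma,h}{\Gamma}{B[h\,\vec c/x]}}
$$
$$
\infer[\Lr{\exists}]{\NSeq{\Sigma}{\Gamma,\exists x.B}{C}}{\NSeq{\Sigma,h}{\Gamma,B[h\,\vec c/x]}{C}}
\qquad
\infer[\Rr{\exists}]{\NSeq{\Sigma}{\Gamma}{\exists x.B}}{\NSeq{\Sigma}{\Gamma}{B[t/x]}}
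$$
$$
\infer[\Lr{\nabla}]{\NSeq{\Sigma}{\Gamma,\nabla x.B}{C}}{\NSeq{\Sigma}{\Gamma,B[a/x]}{C}}
\qquad
\infer[\Rr{\nabla}]{\NSeq{\Sigma}{\Gamma}{\nabla x.B}}{\NSeq{\Sigma}{\Gamma}{B[a/x]}}
$$
$$
\infer[\eqL]{\NSeq{\Sigma}{\Gamma,r = t}{C}}
{\{\NSeq{\Sigma\theta}{\Gamma\theta}{C\theta} ~\mid~ r\theta = t\theta\}}
\qquad
\infer[\eqR]{\NSeq{\Sigma}{\Gamma}{t = t}}{}
$$
$$
\infer[\defL]{\NSeq{\Sigma}{\Gamma,p\,\vec t}{C}}{\NSeq{\Sigma}{\Gamma,B[\vec t/\vec x]}{C}}
\qquad
\infer[\defR]{\NSeq{\Sigma}{\Gamma}{p\,\vec t}}{\NSeq{\Sigma}{\Gamma}{B[\vec t/\vec x]}}
$$
$$
\infer[\Lr{\nat}]{\NSeq{\Sigma}{\Gamma,\nat\,I}{C}}
{\NSeq{\cdot}{\cdot}{D\,z} & \NSeq{j}{D\,j}{D\,(s\,j)} & \NSeq{\Sigma}{\Gamma,D\,I}{C}}
\qquad
\infer[\Rr{\nat}]{\NSeq{\Sigma}{\Gamma}{\nat\,z}}{}
\qquad
\infer[\Rr{\nat}]{\NSeq{\Sigma}{\Gamma}{\nat\,(s\,I)}}{\NSeq{\Sigma}{\Gamma}{\nat\,I}}
$$
}
\caption{The rules of $\LGN$. In the quantifier rules, $t$ is a $\Sigma$-term of
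the type of $x$, the variable $h$ is not in $\Sigma$, the list $\vec c$ enumerates
$\supp(B)$, and $a$ is a name outside $\supp(B)$. In $\defL$ and $\defR$, the
clause for $p$ is $p\,\vec x \defeq B$.}
\label{fig:rules}
\end{figure}

A sequent $\NSeq{\Sigma}{\Gamma}{C}$ consists of a signature, a finite multiset of
$\Sigma$-formulas and a $\Sigma$-formula. Derivations are well-founded, possibly
infinitely branching, trees built by the rules of Figure~\ref{fig:rules}. A
derivation is {\em cut-free} if it does not use the multicut rule $mc$.

The rule $\eqL$ has one premise for each name-free $\theta$ on $\Sigma$ with
$r\theta = t\theta$. In \cite{tiu08} this condition is written
$(\lambda\vec c.r)\theta = (\lambda\vec c.t)\theta$, where $\vec c$ lists the names
of the equation; the two forms agree because $\theta$ is name-free. As in
\cite[Section~6]{tiu08}, the invariant $D : nt \to o$ of $\Lr{\nat}$ is a closed
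term without names. Its size and level are unrestricted, and
Remark~\ref{rem:names} shows that names could be allowed too. Clauses with
patterns in their heads are a derived notation in \cite{tiu08}, and we omit them.

\section{Forcing and its properties}
\label{sec:forcing}

\begin{definition}
A {\em world} $w = (\Sigma;\Gamma)$ is the left-hand side of a sequent. Its
terms and formulas, called $w$-terms and $w$-formulas, are the $\Sigma$-terms and
$\Sigma$-formulas. We write $w,A$ for $(\Sigma;\Gamma,A)$, and $w \cf C$ if
$\NSeq{\Sigma}{\Gamma}{C}$ has a cut-free derivation. An {\em arrow}
$\theta : (\Sigma;\Gamma) \to (\Sigma';\Gamma')$ is a name-free substitution of
$\Sigma'$-terms for the variables of $\Sigma$ such that every formula of
$\Gamma\theta$ occurs in $\Gamma'$.
\end{definition}

Arrows compose, and the identity substitution is an arrow from $w$ to any world
obtained from $w$ by adding zero or more variables and hypotheses. Consider a set
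of pairs $(w,A)$, where $A$ is a $w$-formula. We call it {\em persistent} if,
together with $(w,A)$, it contains $(v,A\theta)$ for every $\theta : w \to v$. We
call it {\em equivariant} if, together with $(w,A)$, it contains $(w,\pi.A)$ for
every $\pi$.

\begin{definition}
A $w$-formula $A$ is {\em available} at $w$ if, for every $\theta : w \to v$ and
every $v$-formula $C$,
$$
v, A\theta \cf C \quad\hbox{implies}\quad v \cf C .
$$
\end{definition}

Availability is persistent because arrows compose. Every hypothesis of $w$ is
available at $w$, by $\Lr{c}$. If $\pi.A$ is available at $w$ then $w \cf A$,
since $w,\pi.A \cf A$ by $id_\pi$.

\begin{definition}
A {\em candidate} for a predicate $p$ is a persistent and equivariant set $X$ of
pairs of the form $(w,p\,\vec t)$ such that
$$
p\,\vec t \hbox{ is available at } w
\quad\Longrightarrow\quad (w,p\,\vec t) \in X
\quad\Longrightarrow\quad w \cf p\,\vec t .
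$$
An {\em interpretation} $\Iscr$ assigns a candidate $\Iscr(p)$ to every predicate
$p$, including $\nat$.
\end{definition}

For the rest of this section $\Iscr$ is an arbitrary interpretation.

\begin{definition}
\label{def:forcing}
{\em Forcing.} We define strong forcing $w \sforces A$ and forcing $w \forces A$,
for all worlds at once, by recursion on the size of the $w$-formula $A$. Every
world strongly forces $\top$, none strongly forces $\bot$, and
$$
\begin{array}{l@{\quad\hbox{iff}\quad}l}
w \sforces p\,\vec t & (w,p\,\vec t) \in \Iscr(p),\\
w \sforces r = t & r \hbox{ and } t \hbox{ are the same term},\\
w \sforces B_1 \land B_2 & w \forces B_1 \hbox{ and } w \forces B_2,\\
w \sforces B_1 \lor B_2 & w \forces B_1 \hbox{ or } w \forces B_2,\\
w \sforces B \oimp D & v \forces B\theta \hbox{ implies } v \forces D\theta,
   \hbox{ for all } \theta : w \to v,\\
w \sforces \forall x.B & v \forces (B\theta)[t/x] \hbox{ for all }
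   \theta : w \to v \hbox{ and all $v$-terms } t,\\
w \sforces \exists x.B & w \forces B[t/x] \hbox{ for some $w$-term } t,\\
w \sforces \nabla x.B & w \forces B[a/x] \hbox{ for some name } a \notin \supp(B).
\end{array}
$$
Write $A \yields{v} C$ if $u \sforces A\rho$ implies $u \cf C\rho$ for all
$\rho : v \to u$. Then $w \forces A$ holds if and only if, for every
$\theta : w \to v$ and every $v$-formula $C$,
$$
A\theta \yields{v} C \quad\hbox{implies}\quad v \cf C .
$$
\end{definition}

\begin{lemma}
\label{lm:basic}
\begin{enumerate}
\item Forcing and strong forcing are persistent and equivariant.
\item If $w \sforces A$ then $w \forces A$.
\item Suppose that $w \forces A$, and that $v \sforces A\theta$ implies
$v \forces B\theta$ for all $\theta : w \to v$. Then $w \forces B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Forcing is persistent because arrows compose. Persistence of strong forcing
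can then be read off its clauses; for $\nabla$ we use
$\supp(B\theta) \subseteq \supp(B)$. Equivariance is proved by induction on size.
Given equivariance of forcing for smaller formulas, each clause for $\sforces$ is
invariant under $\pi$, because $\pi$ commutes with arrows, permutes the terms of
each world, and maps the names outside $\supp(B)$ onto those outside
$\supp(\pi.B)$. Hence $A\theta \yields{v} C$ is equivalent to
$(\pi.A)\theta \yields{v} C$, and $w \forces A$ is equivalent to
$w \forces \pi.A$.

(2) Let $\theta : w \to v$ and $A\theta \yields{v} C$. By persistence
$v \sforces A\theta$, so taking the identity arrow for $\rho$ gives $v \cf C$.

(3) Let $\theta : w \to v$ and $B\theta \yields{v} C$. Since $w \forces A$, it is
enough to show $A\theta \yields{v} C$. So let $\rho : v \to u$ and
$u \sforces A\theta\rho$. Then $u \forces B\theta\rho$ by assumption, and
$B\theta\rho \yields{u} C\rho$ because arrows compose. Hence $u \cf C\rho$.
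\qed
\end{proof}

The next lemma extends to all formulas the two implications required of a
candidate. The first is proved with the left rules and the second with the right
rules.

\begin{lemma}
\label{lm:bounds}
Let $A$ be a $w$-formula.
\begin{enumerate}
\item If $A$ is available at $w$ then $w \forces A$.
\item If $w \forces A$ then $w \cf A$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both statements, for all worlds, by induction on the size of $A$. In
particular, we may assume that every world forces those of its hypotheses that
are smaller than $A$.

(1) Let $A$ be available at $w$. In the following cases we show $w \sforces A$,
which suffices by Lemma~\ref{lm:basic}(2).
\begin{itemize}
\item $A$ is $\top$ or an atom. This holds by definition.
\item $A = B_1 \land B_2$. If $\theta : w \to v$ and $v,B_i\theta \cf C$, then
$v,A\theta \cf C$ by $\Lr{\land}$, and so $v \cf C$. Thus each $B_i$ is available
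at $w$, hence forced.
\item $A = \nabla x.B$. Take $a \notin \supp(B)$. Then $a \notin \supp(B\theta)$
for every $\theta$, so $\Lr{\nabla}$ shows in the same way that $B[a/x]$ is
available at $w$, hence forced.
\item $A = \forall x.B$. Let $\theta : w \to v$ and let $t$ be a $v$-term. As
$A\theta$ is available at $v$, the rule $\Lr{\forall}$ shows that $(B\theta)[t/x]$
is available at $v$, hence forced.
\item $A = B \oimp D$. Let $\theta : w \to v$ and $v \forces B\theta$. For every
$\rho : v \to u$ we have $u \forces B\theta\rho$, so $u \cf B\theta\rho$ by the
induction hypothesis for (2). If $u,D\theta\rho \cf C$, then $\Lr{\oimp}$ gives
$u,A\theta\rho \cf C$, and so $u \cf C$. Thus $D\theta$ is available at $v$, hence
forced.
\end{itemize}
Otherwise $A$ is $\bot$, a disjunction, an existential formula or an equation.
Let $\theta : w \to v$ and $A\theta \yields{v} C$, where $v = (\Sigma;\Gamma)$. By
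availability it is enough to show $v,A\theta \cf C$, and for this we apply the
left rule for $A\theta$. We claim that each premise has the form $u \vdash C\rho$
for an arrow $\rho : v \to u$ with $u \sforces A\theta\rho$. It then has a cut-free
derivation because $A\theta \yields{v} C$.
\begin{itemize}
\item $A\theta = \bot$. There are no premises.
\item $A\theta = B_1 \lor B_2$. Here $\rho$ is the identity and
$u = (\Sigma;\Gamma,B_i)$, which forces $B_i$.
\item $A\theta = \exists x.B$. Here $\rho$ is the identity and
$u = (\Sigma,h;\Gamma,B[h\,\vec c/x])$, which forces $B[h\,\vec c/x]$.
\item $A\theta$ is $r = t$. Here $\rho$ satisfies $r\rho = t\rho$, and
$u = (\Sigma\rho;\Gamma\rho)$.
\end{itemize}

(2) It is enough to show that $w \sforces A$ implies $w \cf A$, for all worlds and
all formulas of the present size. Indeed, this gives $A \yields{w} A$, and then
$w \forces A$ implies $w \cf A$. So let $w = (\Sigma;\Gamma)$ strongly force $A$.
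\begin{itemize}
\item For an atom, use the definition of a candidate. For $\top$ and equations,
use $\Rr{\top}$ and $\eqR$. The case of $\bot$ does not arise.
\item For $\land$, $\lor$, $\exists$ and $\nabla$, the clause for $\sforces$ and the
induction hypothesis give the premises of the right rule.
\item $A = B \oimp D$. The world $w,B$ forces $B$, hence $D$. So $w,B \cf D$, and
$\Rr{\oimp}$ applies.
\item $A = \forall x.B$. Let $\vec c$ enumerate $\supp(B)$ and take
$h \notin \Sigma$. The world $v = (\Sigma,h;\Gamma)$ forces $B[h\,\vec c/x]$. So
$v \cf B[h\,\vec c/x]$, and $\Rr{\forall}$ applies.
\qed
\end{itemize}
\end{proof}

\section{Fixed points and natural numbers}
\label{sec:fix}

We now choose the interpretation. We use the Knaster--Tarski
theorem~\cite{tarski55}: every monotone map from a complete lattice to itself has
a fixed point.

\begin{lemma}
\label{lm:fix}
There is an interpretation with the following properties.
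\begin{enumerate}
\item $w \sforces \nat\,I$ if and only if $I = s^k J$ for some $k \geq 0$ and some
$J$ such that either $J = z$, or $\nat\,(\pi.J)$ is available at $w$ for some $\pi$.
\item For every clause $p\,\vec x \defeq B$, we have $w \sforces p\,\vec t$ if and
only if $w \forces B[\vec t/\vec x]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pairs $(w,p\,\vec t)$ such that some $\pi.(p\,\vec t)$ is available at $w$ form
the least candidate for $p$. A nonempty union of candidates is a candidate. Hence
the candidates for $p$ form a complete lattice under inclusion.

The condition in (1) defines a candidate for $\nat$. It is persistent and
equivariant, it holds with $k = 0$ when $\nat\,I$ is available, and it implies
$w \cf \nat\,J$, from which $k$ uses of $\Rr{\nat}$ give $w \cf \nat\,I$. We assign
this candidate to $\nat$, and the least candidate to every other predicate
without a clause.

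For a clause $p\,\vec x \defeq B$ and any interpretation $\Iscr$, put
$$
F_p(\Iscr) = \{ (w,p\,\vec t) \mid w \forces B[\vec t/\vec x] \hbox{ under } \Iscr \}.
$$
This set is persistent and equivariant by Lemma~\ref{lm:basic}(1), since $B$ has no
names and no free variables besides $\vec x$. If $p\,\vec t$ is available at $w$,
then so is $B[\vec t/\vec x]$ by $\defL$, and it is forced by
Lemma~\ref{lm:bounds}(1). If $w \forces B[\vec t/\vec x]$, then $w \cf p\,\vec t$ by
Lemma~\ref{lm:bounds}(2) and $\defR$. So $F_p(\Iscr)$ is a candidate, and (2) asks
that $\Iscr(p) = F_p(\Iscr)$.

Whether $w \forces A$ depends only on the candidates of the predicates in $A$.
Moreover, $w \forces A$ remains true if we enlarge the candidates of predicates
that do not occur in the antecedent of any implication in $A$. Both facts follow
by induction on size. For the second, note that enlarging $\sforces$ on the
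instances of $A$ makes $A\theta \yields{v} C$ harder to satisfy, and so makes
$w \forces A$ easier to satisfy.

We now treat the defined predicates by induction on their level $n$. By
stratification, the body of a clause of level $n$ contains no predicate of higher
level, and no predicate of level $n$ in an antecedent. Fix the candidates already
chosen, and use least candidates provisionally at the higher levels. Then the
$F_p$ with $\lvl(p) = n$ together form a monotone map on the product of the
lattices of candidates for these $p$. Assign to these predicates the components
of a fixed point. The later choices at higher levels do not affect the equations
$\Iscr(p) = F_p(\Iscr)$ so obtained.
\qed
\end{proof}

\section{Cut elimination}
\label{sec:cut}

Fix an interpretation as in Lemma~\ref{lm:fix}. We write $w \forces \Gamma$ if $w$
forces every formula of $\Gamma$.

\begin{definition}
\label{def:valid}
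A sequent $\NSeq{\Sigma}{\Gamma}{C}$ is {\em valid} if $w \forces \Gamma\sigma$
implies $w \forces C\sigma$, for every world $w$ and every substitution $\sigma$ of
$w$-terms for the variables of $\Sigma$ that avoids the names in $\Gamma$ and $C$.
\end{definition}

Unlike an arrow, $\sigma$ may contain names. This will let the term $h\,\vec c$ in
$\Rr{\forall}$ and $\Lr{\exists}$ stand for an arbitrary term, up to a permutation.

\begin{lemma}
\label{lm:complete}
Every valid sequent has a cut-free derivation.
\end{lemma}
\begin{proof}
If $\NSeq{\Sigma}{\Gamma}{C}$ is valid, take $w = (\Sigma;\Gamma)$ and let $\sigma$
be the identity. We have $w \forces \Gamma$ by Lemma~\ref{lm:bounds}(1), hence
$w \forces C$, hence $w \cf C$ by Lemma~\ref{lm:bounds}(2).
\qed
\end{proof}

\begin{lemma}
\label{lm:sound}
Every derivable sequent is valid.
\end{lemma}
\begin{proof}
By induction on the derivation. Consider an inference with valid premises, in the
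notation of Figure~\ref{fig:rules}. Let $N$ consist of the names in its conclusion
and premises, together with $a$ for a $\nabla$ rule, and the names moved by $\pi$
or $\pi'$ for $id_\pi$. This set is finite, since the premises of $\eqL$ contain
only names of the conclusion. Let $w$ and $\sigma$ be as in
Definition~\ref{def:valid} for the conclusion, and suppose that $w$ forces the
$\sigma$-instances of its hypotheses. We begin with two reductions.

First, {\em we may assume that $\sigma$ avoids $N$.} Let $\pi_0$ swap the names in
$\supp(\sigma)$ with names outside $N \cup \supp(\sigma)$. It fixes each formula $A$
of the conclusion, so $A(\pi_0.\sigma) = \pi_0.(A\sigma)$. By equivariance we may
replace $\sigma$ with $\pi_0.\sigma$.

Second, {\em in a left rule introducing $A$, we may assume that
$w \sforces A\sigma$.} By Lemma~\ref{lm:basic}(3), it is enough to prove
$v \forces C\sigma\theta$ for those $\theta : w \to v$ with
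$v \sforces A\sigma\theta$. The substitution $\sigma\theta$ still avoids $N$, and by
persistence $v$ forces the $\sigma\theta$-instances of the hypotheses. So we may
replace $w$ and $\sigma$ with $v$ and $\sigma\theta$.

We now go through the rules, using Lemma~\ref{lm:basic}(2) tacitly.

\pcase{$mc$, $\Lr{c}$}
For $mc$, the first $n$ premises give $w \forces B_i\sigma$ for each $i$, and the
last then gives $w \forces C\sigma$. For $\Lr{c}$, the premise applies directly.

\pcase{$id_\pi$}
Both permutations fix $\sigma$, so $\pi.(B\sigma) = \pi'.(B'\sigma)$. Apply
equivariance.

\pcase{$\Rr{\top}$, $\Lr{\bot}$, $\eqR$, $\Lr{\oimp}$, and the rules for $\land$ and $\lor$}
These are immediate from the clauses for $\sforces$, taking the identity arrow in
the case of $\Lr{\oimp}$.

\pcase{$\Rr{\oimp}$}
If $\theta : w \to v$ and $v \forces B\sigma\theta$, then the premise, applied to $v$
and $\sigma\theta$, gives $v \forces D\sigma\theta$.

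\pcase{$\Lr{\forall}$, $\Rr{\exists}$}
Use the $w$-term $t\sigma$ in the clause for the quantifier, and note that
$(B[t/x])\sigma = (B\sigma)[t\sigma/x]$.

\pcase{$\Lr{\nabla}$, $\Rr{\nabla}$}
As $\sigma$ avoids $N$, we have $a \notin \supp(B\sigma)$. For $\Rr{\nabla}$, the
premise gives $w \forces (B\sigma)[a/x]$, as required. For $\Lr{\nabla}$, we have
$w \forces (B\sigma)[b/x]$ for some $b \notin \supp(B\sigma)$. Swapping $a$ and $b$
gives $w \forces (B\sigma)[a/x]$, and the premise applies.

\pcase{$\Lr{\exists}$, $\Rr{\forall}$}
Let $t$ be any $w$-term of the type of $x$. Let $\pi$ swap the names in
$N \setminus \{\vec c\}$ with names outside $N \cup \supp(\sigma) \cup \supp(t)$. Then
$\pi$ fixes $B\sigma$, and $\lambda\vec c.(\pi.t)$ contains no name of $N$. Extend
$\sigma$ to $\sigma'$ by mapping $h$ to this term. Then $\sigma'$ avoids $N$ and
$$
(B[h\,\vec c/x])\sigma' = (B\sigma)[\pi.t/x] = \pi.((B\sigma)[t/x]).
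$$
Hence $w \forces (B[h\,\vec c/x])\sigma'$ if and only if $w \forces (B\sigma)[t/x]$.
For $\Lr{\exists}$, let $t$ be a witness for $w \sforces (\exists x.B)\sigma$, and apply
the premise to $w$ and $\sigma'$. For $\Rr{\forall}$, let $\theta : w \to v$ and a
$v$-term $t$ be given, and carry out the construction with $v$ and $\sigma\theta$ in
place of $w$ and $\sigma$. The premise then gives $v \forces (B\sigma\theta)[t/x]$.

\pcase{$\eqL$}
We have $r\sigma = t\sigma$. Let $\vec d$ enumerate $\supp(\sigma)$, and obtain a
name-free $\theta$ from $\sigma$ by replacing $\vec d$ with distinct new variables
$\vec y$. The names $\vec d$ do not occur in $r$ or $t$, so the same replacement turns
$r\sigma = t\sigma$ into $r\theta = t\theta$. Thus
$\NSeq{\Sigma\theta}{\Gamma\theta}{C\theta}$ is a premise. Let $\sigma'$ map $\vec y$
back to $\vec d$ and fix the other variables of $\Sigma\theta$, which are variables
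of $w$. Then $\sigma'$ avoids $N$ and $\theta\sigma' = \sigma$. This premise, applied
to $w$ and $\sigma'$, gives $w \forces C\sigma$.

\pcase{$\defL$, $\defR$}
Use Lemma~\ref{lm:fix}(2) and $(B[\vec t/\vec x])\sigma = B[\vec t\sigma/\vec x]$.

\pcase{$\Rr{\nat}$}
By Lemma~\ref{lm:fix}(1), every world strongly forces $\nat\,z$, and a world that
strongly forces $\nat\,t$ also strongly forces $\nat\,(s\,t)$. The first fact settles
the rule for zero. The second, with Lemma~\ref{lm:basic}(3), settles the rule for
successor.

\pcase{$\Lr{\nat}$}
Write $I\sigma = s^k J$ as in Lemma~\ref{lm:fix}(1). We claim that $w \forces D\,J$. If
$J = z$, this follows from the first premise. Otherwise some $\nat\,(\pi.J)$ is
available at $w$. The first two premises are valid, so they have cut-free
derivations by Lemma~\ref{lm:complete}. With these, $\Lr{\nat}$ turns
$v, D\,((\pi.J)\theta) \cf C'$ into $v, \nat\,((\pi.J)\theta) \cf C'$, for any
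$\theta : w \to v$ and any $C'$. Hence $D\,(\pi.J) = \pi.(D\,J)$ is available at $w$,
and the claim follows from Lemma~\ref{lm:bounds}(1) and equivariance.

The second premise contains no names, so its validity applies with any $w$-term
for $j$. Using it $k$ times gives $w \forces D\,(I\sigma)$. The third premise now
gives $w \forces C\sigma$.
\qed
\end{proof}

\begin{theorem}
\label{thm:cut}
Every sequent derivable in $\LGN$ has a cut-free derivation.
\end{theorem}
\begin{proof}
Combine Lemma~\ref{lm:sound} with Lemma~\ref{lm:complete}.
\qed
\end{proof}

\begin{corollary}
There is no formula $A$ such that $\LGN$ proves both $A$ and $A \oimp \bot$.
\end{corollary}
\begin{proof}
Otherwise $id_\pi$, $\Lr{\oimp}$ and $mc$ would give a derivation of a sequent
$\NSeq{\Sigma}{\cdot}{\bot}$. Only $mc$ can have such a conclusion, which contradicts
Theorem~\ref{thm:cut}.
\qed
\end{proof}

\begin{remark}
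\label{rem:names}
The theorem also holds if the invariant $D$ may contain names. Only the proof of
$w \forces D\,(s^k J)$ in the case of $\Lr{\nat}$ is affected. If $J = z$ it stands as
it is, because the terms substituted for $j$ contain no names. Otherwise some
$\nat\,(\pi.J)$ is available at $w$, and we put $E = \lambda n.D\,(s^k n)$. The sequent
$\NSeq{\cdot}{\cdot}{E\,z}$ is valid by the argument for $J = z$. The sequent
$\NSeq{j}{E\,j}{E\,(s\,j)}$ is valid by the second premise, since the two sequents
have the same names and $\supp(s^k t) = \supp(t)$. By equivariance, both remain
valid when $E$ is replaced by $\pi.E$. As before, Lemma~\ref{lm:complete} and
$\Lr{\nat}$, now with invariant $\pi.E$, show that
$(\pi.E)\,(\pi.J) = \pi.(D\,(s^k J))$ is available at $w$. Hence
$w \forces D\,(s^k J)$.
\end{remark}

\end{document}
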